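# Root-$n$ Inference Conditional on the Lasso Model in High Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Conditioning on the selected model is a standard way to correct inference for variable selection. The exact methods available for the Lasso also condition on the design matrix. We show that this second conditioning is very costly when the number of variables $p$ is proportional to the sample size $n$. Without held-out data, no valid interval has a length that tends to zero. With held-out data, the rate $n^{-1/2}$ requires a constant fraction of the sample.

Conditioning on the selected model alone has no such cost. For Gaussian covariates with known covariance, we compute the density of the Lasso output in closed form for all $n$ and $p$. From it we construct intervals with finite-sample coverage conditional on every selected support and sign vector. For a class of covariances that includes banded and diagonally dominant ones, these intervals have length of order $n^{-1/2}$, with no sparsity assumption. They need no held-out data if $p/n$ stays below one, and a single held-out observation if $p/n$ is bounded.

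## 1. Introduction

### 1.1 Background

An analyst who chooses a regression model from the data can restore valid inference by conditioning on that choice. Lee et al. (2016) carried this out exactly for the Lasso. Fithian et al. (2014) introduced data carving, which combines a held-out sample with the information left in the selection sample. Tian and Taylor (2018) and Panigrahi et al. (2024) developed randomized versions, and Neufeld et al. (2026) review the area.

The exact Lasso methods treat the design matrix as fixed, and without randomization their intervals can be very long. Kivaranovic and Leeb (2021) proved that the intervals of Lee et al., conditional on support and signs, have infinite expected length. A recent preprint (arXiv:2612.41785) studies their lengths for Gaussian designs with $p$ proportional to $n$. It also shows that allowing excess coverage makes the expected length finite.

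Panigrahi, Taylor and Weinstein (2021) formulate carving for i.i.d. observations, with a likelihood that is conditioned on selection but not on the design. That likelihood is generally intractable. They approximate it on a logarithmic scale for fixed $p$, prove that the resulting posterior is consistent, and ask for stronger frequentist guarantees. Rasines and Young (2023) showed that selective posteriors are in general miscalibrated, even asymptotically. Rasines and Young (2025) describe conditioning on selection with a random design as very challenging, and identify data splitting (Rinaldo et al., 2019) as the only viable proposal.

Gaussian designs in the proportional regime are well understood when there is no conditioning on selection (Bayati and Montanari, 2012; Bellec and Zhang, 2023; Celentano et al., 2023). Those limit theorems do not describe the law given one selected model, since that event can have exponentially small probability.

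### 1.2 Our contribution

We solve the random-design problem for Gaussian covariates with known covariance, as in model-X inference (Candès et al., 2018). The Lasso is fitted on $n$ observations, and $m\ge0$ further observations are held out. Our results are:

- a closed form for the density of the Lasso output in any dimension (Theorem 4.1);
- intervals with finite-sample conditional coverage for every coefficient vector and every selection outcome, however unlikely (Theorem 5.2);
- a proof that these intervals have length $O_P(n^{-1/2})$ when $p=O(n)$ (Theorem 5.3);
- a lower bound for all intervals that are also valid conditional on the design (Theorem 6.1).

For independent covariates and $p/n$ converging to a limit in $(0,1)$, the orders of length compare as follows.

| Held-out sample | Given model and design: lower bound | Given model: our intervals |
|---|---|---|
| $m=0$ | $1$ | $n^{-1/2}$ |
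| $1\le m\le n$ | $n^{-1/3}m^{-1/6}$ | $n^{-1/2}$ |

So enough information survives selection for inference at the parametric rate, but only a method that averages over the design can use it. This resembles the ancillarity paradox of Brown (1990), with the difference that here the rate of convergence changes.

Our density calculation starts from the change of variables through the optimality conditions used by Zhou (2014) and Tian Harris et al. (2016). Integrating out the design is then a Kac–Rice computation. Maillard et al. (2020) and Asgari et al. (2025) use such computations to study empirical risk at exponential scale, whereas we need an exact expression.

Section 2 gives the setup and Section 3 the idea. Section 4 derives the likelihood, Section 5 the intervals, and Section 6 the lower bound. Sections 7 and 8 cover computation and limitations. All proofs are in the Appendix.

## 2. Basic setup

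Let $n\ge3$, and let $(x_i,y_i)$, $i=1,\dots,n+m$, be independent with
$$
x_i\sim N_p(0,\Sigma),\qquad y_i\mid x_i\sim N(x_i^T\beta,\sigma^2).
$$
The vector $\beta\in\mathbb R^p$ is arbitrary, while $\Sigma\succ0$ and $\sigma$ are known. Remark 5.4 removes the assumption on $\sigma$ when $p<n$. We write $|\cdot|$ for the Euclidean norm, $\|v\|_\Sigma^2=v^T\Sigma v$ and $\|v\|_*^2=v^T\Sigma^{-1}v$.

Collect the first $n$ observations in $(X,y)$. For a fixed $\lambda>0$, put
$$
\hat b=\operatorname*{argmin}_b\ \tfrac12|y-Xb|^2+\lambda\|b\|_1,\qquad r=y-X\hat b,\qquad R=|r|,\qquad g=X^Tr .
$$
For almost every $X$, the minimizer is unique for all $y$ and has at most $\min(n,p)$ nonzero entries (Tibshirani, 2013). Denote its support by $\hat E$ and its nonzero signs by $\hat s$.

Fix an outcome $(E,s)$ with $1\le k=|E|\le\min(n,p)$, and let $\mathcal M=\{\hat E=E,\hat s=s\}$. Vectors indexed by $E$ are padded with zeros where needed. On $\mathcal M$ the optimality conditions read
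$$
\hat b\in\mathcal O:=\{b:\ b_{-E}=0,\ s_lb_l>0\text{ for }l\in E\},\qquad g_E=\lambda s,\qquad \|g_{-E}\|_\infty\le\lambda. \tag{1}
$$

The population regression coefficient in the selected model is $\beta^E=\Sigma_{EE}^{-1}(\Sigma\beta)_E$. We do not assume that this model is correct. The target is $\theta=\eta^T\beta^E$, where $\eta$ may depend on $(E,s)$ and is scaled so that $\eta^T\Sigma_{EE}^{-1}\eta=1$. This includes the coefficients of any submodel $E'\subseteq E$ chosen after seeing $(E,s)$.

We distinguish two guarantees for an interval $\mathcal C$:
$$
P_\beta(\theta\in\mathcal C\mid\mathcal M)\ge1-\alpha\quad\text{for all }\beta,\ (E,s); \tag{2}
$$
$$
P_\beta(\theta\in\mathcal C\mid\mathcal M,X)\ge1-\alpha\quad\text{for all }\beta,\ (E,s),\ X. \tag{3}
$$
Guarantee (2) is the correction for selection. Fixed-design methods provide a guarantee of the stronger form (3).

## 3. A primer

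This section is motivation and is not used in the proofs. Take $\Sigma=I$, so that $\beta^E=\beta_E$, and consider the target $\beta_j$.

A fixed-design analysis removes nuisance parameters by restricting $\hat b_E$ to a line in the direction $(X_E^TX_E)^{-1}e_j$. This direction moves every active coefficient. When $k$ is of order $n$, some of those coefficients are very close to zero. Only a tiny segment of the line then remains in $\mathcal O$, and it carries almost no information.

A random design has an additional symmetry. Let $O$ be an orthogonal matrix that acts only on the coordinates in $E$ and fixes $s$. Replace $X$ by $XO^T$, keep the regression errors, and replace $\hat b$ by $\beta+O(\hat b-\beta)$. The law of the data is unchanged, and so are $r$ and $g$. By (1), the new vector is the new Lasso solution whenever it lies in $\mathcal O$.

The density of $\hat b$ on $\mathcal O$ should therefore depend only on $|\hat b-\beta|$ and $s^T\hat b_E$. We can then vary $\hat b_j$ alone, and the only boundary it meets is its own sign constraint. The other $p-1$ unknown coefficients enter through a few scalars.

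## 4. Selection with the Lasso

For $b$ supported on $E$, define
$$
\gamma(b)^2=\sigma^2+\|\beta-b\|_\Sigma^2,\qquad A(b)=g^T(\beta-b).
$$
Thus $\gamma(b)^2$ is the prediction error of $b$. With $\sigma_E=\gamma(\beta^E)$, we have $\gamma(b)^2=\sigma_E^2+\|\beta^E-b\|_\Sigma^2$. Let $\phi_\Sigma$ be the $N_p(0,\Sigma)$ density.

**Theorem 4.1 (Exact density).** *Restricted to $\mathcal M$, the law of $(\hat b_E,g_{-E},R)$ has the density*
$$
\frac{2^{1-n/2}(n-1)!\,\det\Sigma_{EE}}{\Gamma(n/2)\,(n-k)!\,\sigma}\;R^{n-p-1}\,\phi_\Sigma(g/R)\;\frac{D(b)}{\gamma(b)^{n+1}}\exp\left\{-\frac{(R^2-A(b))^2}{2\sigma^2R^2}\right\} \tag{4}
$$
*on $\mathcal O\times[-\lambda,\lambda]^{p-k}\times(0,\infty)$, where $g_E=\lambda s$ and*
$$
D(b)=\sigma_E^2\left(n-k+\frac{g_E^T\Sigma_{EE}^{-1}g_E}{R^2}\right)+\frac{\{g^T(\beta^E-b)\}^2}{R^2}.
$$

The integral of (4) is $P_\beta(\mathcal M)$, and dividing by it gives the selection-adjusted likelihood. We never need this integral, because it cancels once we condition on a line. Put
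$$
d=\Sigma_{EE}^{-1}\eta,\qquad T=\eta^T\hat b_E,\qquad h=g^Td,\qquad \gamma=\gamma(\hat b),\qquad A=A(\hat b).
$$
Let $(-\Delta_-,\Delta_+)$ be the set of $u$ for which $\hat b+ud\in\mathcal O$. For trial values $z,\gamma',A'$ with $\gamma'>|z|$, define
$$
q(u;z,\gamma',A')=\left(1+\frac{2zu+u^2}{\gamma'^2}\right)^{-(n+1)/2}\exp\left\{-\frac{2(R^2-A')hu+h^2u^2}{2\sigma^2R^2}\right\}. \tag{5}
$$
Finally, let $\omega(u)=(1+|u|/\sigma)^2$.

**Corollary 4.2.** *Let $\rho(u)=D(\hat b+ud)/D(\hat b)$ and $q(u)=q(u;T-\theta,\gamma,A)$. Then $1/\omega\le\rho\le\omega$, and conditionally on $\mathcal M$,*
$$
U=\int_{-\Delta_-}^0q\rho\,du\Big/\int_{-\Delta_-}^{\Delta_+}q\rho\,du
$$
*is uniform on $(0,1)$.*

This is a counterpart of the polyhedral lemma of Lee et al., with the direction determined by $\Sigma$. On the scale $u\asymp n^{-1/2}$, the factor $\rho$ is close to one. Apart from $\rho$, the only nuisance quantities are the scalars $\gamma$ and $A$.

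## 5. Interval estimates

We first construct a confidence region $\mathcal R$ for $(\gamma,A)$. Fix $0<\nu<\alpha<1$, and write $\chi^2_m(t)$ for the $t$-quantile of $\chi^2_m$. Throughout, $\gamma'>0$.

*With held-out data.* If $m\ge1$, form vectors $e,w\in\mathbb R^m$ with entries $y_i-x_i^T\hat b$ and $x_i^T\Sigma^{-1}g/\|g\|_*$, for $i>n$. Let $\mathcal R$ consist of the pairs $(\gamma',A')$ with
$$
\chi^2_m(\tfrac\nu4)\le\frac{|e|^2}{\gamma'^2}\le\chi^2_m(1-\tfrac\nu4),\qquad\left|\frac{A'}{\|g\|_*}-\frac{w^Te}{|w|^2}\right|\le\Phi^{-1}(1-\tfrac\nu4)\frac{\gamma'}{|w|}. \tag{6}
$$

*Without held-out data.* If $m=0$ and $p<n$, let $\Lambda$ be the smallest eigenvalue of $\Sigma^{-1/2}(X^TX-gg^T/R^2)\Sigma^{-1/2}$. Let $\mathcal R$ consist of the pairs with
$$
\sigma^2\le\gamma'^2\le\sigma^2\chi^2_{n+1}(1-\nu)/\Lambda,\qquad|A'|\le\gamma'\|g\|_*. \tag{7}
$$

**Lemma 5.1.** *In both cases, $P_\beta((\gamma,A)\in\mathcal R\mid\mathcal M)\ge1-\nu$.*

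Following Berger and Boos (1994), we retain a value of the target if some point of $\mathcal R$ supports it. With $q$ as in (5), define
$$
P_-=\frac{\int_{-\Delta_-}^0q\omega}{\int_{-\Delta_-}^0q\omega+\int_0^{\Delta_+}q/\omega},\qquad
P_+=\frac{\int_0^{\Delta_+}q\omega}{\int_0^{\Delta_+}q\omega+\int_{-\Delta_-}^0q/\omega}.
$$
Let $\mathcal C$ be the smallest closed interval containing every $t$ for which some $(\gamma',A')\in\mathcal R$ satisfies
$$
\gamma'>|T-t|\quad\text{and}\quad\min_\pm P_\pm(T-t,\gamma',A')\ge(\alpha-\nu)/2. \tag{8}
$$

**Theorem 5.2 (Coverage).** *Suppose that $m\ge1$ or $p<n$. Then $\mathcal C$ satisfies (2), for every $\Sigma\succ0$ and every $\lambda>0$.*

To study length, consider a sequence of problems with $n\to\infty$ and $\alpha,\nu$ fixed. Fix an index $j$, which may depend on $n$, and take $\eta\propto e_j$ whenever $j\in\hat E$. For a constant $L>1$, assume:

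**(A1)** $p\le Ln$ and $|\beta|\le L$. The numbers $\sigma$ and $\lambda/\sqrt n$ and the eigenvalues of $\Sigma$ lie in $[1/L,L]$. If $m=0$, then $p\le(1-1/L)n$.

**(A2)** $\displaystyle\sum_{l=1}^p\ \max_{E\ni j,l}\big|(\Sigma_{EE}^{-1})_{lj}\big|\le L$.

A Neumann series verifies (A2), for a suitable $L$, in two common cases. One is a well-conditioned $\Sigma$ of bounded bandwidth. The other is a correlation matrix whose off-diagonal absolute row sums are at most a constant below one. The latter includes $\Sigma_{jl}=0.2^{|j-l|}$, the covariance simulated by Panigrahi, Taylor and Weinstein.

**Theorem 5.3 (Length).** *Assume (A1) and (A2).*

*(i) For every $\varepsilon>0$ there is $K=K(L,\alpha,\nu,\varepsilon)$ such that*
$$
\limsup_{n\to\infty}P\left(j\in\hat E,\ \ \mathcal C\not\subseteq\big[T-K/\sqrt n,\ T+K/\sqrt n\,\big]\right)\le\varepsilon .
$$

*(ii) Suppose also that $m\to\infty$, however slowly. Let $\mathcal C^*$ be the equal-tailed interval of level $1-\alpha+\nu$ obtained by treating $T$ as*
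$$
N\left(\theta-\frac{\gamma^2}{n}\,\frac{R^2-A}{\sigma^2R^2}\,h,\ \ \frac{\gamma^2}{n}\right)\quad\text{truncated to }(T-\Delta_-,\,T+\Delta_+),
$$
*with $\gamma$, $A$ and the truncation limits held at their realized values. On $\{j\in\hat E\}$, the endpoints of $\mathcal C$ and $\mathcal C^*$ differ by $o_P(n^{-1/2})$.*

Under (A1), $\theta$ and $\beta_j^E$ differ by a bounded known factor, so the rate is the same for $\beta_j^E$. Since $h=\eta^T\Sigma_{EE}^{-1}X_E^Tr$, the shift in (ii) has the form of a debiasing correction. For $\Sigma=I$, the truncation is only the sign constraint on $\hat b_j$, although coverage is conditional on all $p$ selection decisions.

**Remark 5.4 (Unknown variance).** If $p<n$, the residual sum of squares of the full least squares fit has law $\sigma^2\chi^2_{n-p}$. It is independent of $(X,X^Ty)$, which determines $\mathcal M$. One may therefore let $\sigma$ range over a chi-square confidence interval in the construction, and charge the error of that interval to $\nu$. Both theorems continue to hold with the same proofs.

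## 6. The cost of conditioning on the design

Put $\ell_{n,0}=1$, and $\ell_{n,m}=n^{-1/3}m^{-1/6}$ for $1\le m\le n$.

**Theorem 6.1.** *Let $\Sigma=I$, $\sigma=1$, $n/L\le p\le(1-1/L)n$ and $0\le m\le n$, and assume (A1). Let $\mathcal I$ be any interval for $\beta_j$ computed from all $n+m$ observations. Suppose that it satisfies (3) for every coefficient vector, every outcome with $j\in E$, and every $X$ of full column rank. Then for each $\varepsilon>0$ there is $c=c(L,\varepsilon)>0$ such that, for large $n$,*
$$
P_\beta\big(j\in\hat E,\ \operatorname{length}(\mathcal I)\ge c\,\ell_{n,m}\big)\ \ge\ (1-2\alpha)\,P_\beta(j\in\hat E)-\varepsilon .
$$
*Moreover, $\liminf_nP_\beta(j\in\hat E)>0$.*

The bound holds at every $\beta$ with $|\beta|\le L$, including those for which $\beta_j$ is a strong effect. Since $\sqrt n\,\ell_{n,m}=(n/m)^{1/6}$ for $m\ge1$, no method satisfying (3) with $\alpha<1/2$ attains the parametric rate when $m=o(n)$. Under the same assumptions, $\mathcal C$ attains it with $m=0$.

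**Remark 6.2.** The proof uses only one property of the target: adding a vector $v$ supported on $E$ to $\beta$ changes it by $v_j$. The bound therefore also holds for the fixed-design target $(X_E^\dagger X\beta)_j$ of Lee et al., and for its version based on all $n+m$ rows.

## 7. Computation

After the Lasso is fitted, $d$ requires one linear solve and $\Delta_\pm$ require one pass over the active coefficients. Region (6) needs $\Sigma^{-1}g$, and region (7) needs one eigenvalue. The same region serves all targets.

The quantities $P_\pm$ are ratios of one-dimensional integrals and are monotone in $A'h$. Thus (8) is a search over three scalars, whatever the value of $p$. It involves no sampling and no refitting.

## 8. Discussion

For the Lasso with a Gaussian design, the likelihood conditional on selection is explicit, and it supports finite-sample inference at the parametric rate in high dimensions. In the setting of Theorem 6.1, the poor rates of exact selective intervals come from conditioning on the design.

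The results have three limitations. First, the coverage theorem assumes Gaussian errors and Gaussian covariates with known covariance. Theorem 6.1 shows that the design cannot be treated as arbitrary and fixed, but we do not know the weakest sufficient assumption. Second, the length theorem needs (A2). Third, we do not claim that the lower bound is sharp for intermediate $m$.

Our guarantees concern confidence intervals, and we make no calibration claim for credible intervals. Extensions to unknown $\Sigma$ and to generalized linear models remain open.

## Appendix

The letters $c,C$ denote positive constants that may change from line to line. We use two standard facts.

**(F1)** For $k\le N$, the singular values of an $N\times k$ standard Gaussian matrix lie within $\sqrt k+t$ of $\sqrt N$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001).

**(F2)** If a law on a convex set has density $e^{-V}$ with $\nabla^2V\succeq cI$, then $\mathbb Ee^{F-\mathbb EF}\le e^{\operatorname{Lip}(F)^2/(2c)}$ for every Lipschitz $F$ (Bobkov and Ledoux, 2000).

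### A.1 Proofs for Section 4

**Proof of Theorem 4.1.** Write $\delta=\beta-b$ and $Q=X_E^TX_E$. Let $\mathcal H$ denote Lebesgue measure on an affine subspace.

Fix $X$ with $\det Q>0$. Every $y$ is uniquely of the form $Xb+r$, with $b$ supported on $E$ and $X_E^Tr=\lambda s$. In these coordinates $dy=(\det Q)^{1/2}db_E\,\mathcal H(dr)$. By (1), $\mathcal M$ is the event that $b\in\mathcal O$ and $\|X_{-E}^Tr\|_\infty\le\lambda$, and on this event $\hat b=b$. Hence, on $\mathcal M$, the triple $(\hat b,X,r)$ has density
$$
\prod_{i=1}^n\phi_\Sigma(x_i)\cdot(2\pi\sigma^2)^{-n/2}e^{-|r-X\delta|^2/(2\sigma^2)}\det Q
$$
with respect to $db_E\,d\mu$. Here $d\mu=(\det Q)^{-1/2}\mathcal H(dr)\,dX$ on $\{X_E^Tr=\lambda s\}$.

We claim that also $d\mu=R^{-k}\mathcal H(dX)\,dr$. To see this, define both measures with $\lambda s$ replaced by a general $t\in\mathbb R^k$. Both families disintegrate $dX\,dr$ along the map $(X,r)\mapsto X_E^Tr$, so they agree for almost every $t$. Their integrals against a continuous function with compact support in $\{\det Q>0,\ r\ne0\}$ are continuous in $t$, so they agree on this set for all $t$. Since $\lambda s\neq0$ and $k\le n$, its complement is null for both measures at $t=\lambda s$.

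Given $r$, choose measurably an $n\times(n-1)$ matrix $O_r$ whose columns are an orthonormal basis of $r^\perp$. Put $v=g/R$ and $W=O_r^TX$. Then
$$
X^TX=W^TW+vv^T,\qquad|r-X\delta|^2=(R-v^T\delta)^2+|W\delta|^2,
$$
and $\mathcal H(dX)=R^{-(p-k)}dg_{-E}\,dW$. So on $\mathcal M$ the Lebesgue density of $(\hat b_E,g_{-E},r,W)$ is
$$
\frac{\phi_\Sigma(v)\,e^{-(R-v^T\delta)^2/(2\sigma^2)}}{R^p(2\pi\sigma^2)^{n/2}}\ \prod_{i=1}^{n-1}\Big[\phi_\Sigma(W_i)e^{-(W_i^T\delta)^2/(2\sigma^2)}\Big]\ \det(W_E^TW_E+v_Ev_E^T), \tag{9}
$$
where the $W_i$ are the rows of $W$. Each bracket equals $(\sigma/\gamma(b))\,\phi_\Omega(W_i)$, with
$$
\Omega=\Sigma-\Sigma\delta\delta^T\Sigma/\gamma(b)^2 .
$$

Let $W$ have independent $N(0,\Omega)$ rows. Whitening and the Cauchy–Binet formula give
$$
\mathbb E\det(W_E^TW_E+v_Ev_E^T)=\det\Omega_{EE}\left[\binom{n-1}{k}k!+\binom{n-1}{k-1}(k-1)!\;v_E^T\Omega_{EE}^{-1}v_E\right].
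$$
Put $a=\beta^E-b_E$, so that $(\Sigma\delta)_E=\Sigma_{EE}\,a$. The rank-one update formulas yield
$$
\det\Omega_{EE}=\frac{\sigma_E^2}{\gamma(b)^2}\det\Sigma_{EE},\qquad\Omega_{EE}^{-1}=\Sigma_{EE}^{-1}+\frac{aa^T}{\sigma_E^2}.
$$
The expected determinant is therefore $\frac{(n-1)!}{(n-k)!}\det\Sigma_{EE}\,D(b)/\gamma(b)^2$. Integrating (9) over $W$, and then over the direction of $r$, which contributes $2\pi^{n/2}R^{n-1}/\Gamma(n/2)$, gives (4). ∎

**Proof of Corollary 4.2.** We have $\eta^Td=\|d\|_\Sigma=1$ and $d^T\Sigma(\hat b-\beta)=T-\theta$. Hence
$$
\gamma(\hat b+ud)^2=\gamma^2+2(T-\theta)u+u^2,\qquad A(\hat b+ud)=A-hu .
$$
Condition on $\mathcal M$, $\hat b-Td$, $g$ and $R$. By (4), the conditional density of $T$, evaluated at the realized value plus $u$, is proportional to $q(u)\rho(u)$ on $(-\Delta_-,\Delta_+)$. So $U$ is the conditional probability integral transform of $T$, and is uniform.

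Next, $D(\hat b+ud)=a_0^2+(a_1-hu/R)^2$ for numbers $a_0>0$ and $a_1$ not depending on $u$. By Cauchy–Schwarz, $h^2\le g_E^T\Sigma_{EE}^{-1}g_E$, so $a_0\ge\sigma|h|/R$. Along the line, $\sqrt D$ is therefore at least $a_0$ and has Lipschitz constant at most $a_0/\sigma$. This gives $1/\omega\le\rho\le\omega$. ∎

### A.2 Proofs for Section 5

**Proof of Lemma 5.1.** Let $m\ge1$ and condition on $(X,y)$. The pairs $(e_i,w_i)$ are independent centered Gaussian vectors, with variances $\gamma^2$ and $1$ and covariance $A/\|g\|_*$. Thus $|e|^2/\gamma^2\sim\chi^2_m$. Given $w$, the variable $w^Te/|w|^2$ is normal with mean $A/\|g\|_*$ and variance at most $\gamma^2/|w|^2$. Each of the two conditions in (6) therefore fails at $(\gamma,A)$ with probability at most $\nu/2$.

Now let $m=0$. The inequalities $\gamma\ge\sigma$ and $|A|\le\gamma\|g\|_*$ always hold. Condition on $\mathcal M$ and $(\hat b,g,r)$, and note that $\delta=\beta-\hat b\ne0$ almost surely. By (9), the law of $W$ is that of independent $N(0,\Omega)$ rows, reweighted by the determinant. Put
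$$
\zeta=W\delta/(\delta^T\Omega\delta)^{1/2},\qquad\text{where}\quad\delta^T\Omega\delta=\sigma^2\|\delta\|_\Sigma^2/\gamma^2 .
$$

Before reweighting, $\zeta\sim N(0,I_{n-1})$, and $W=W'+\zeta f^T$ for a fixed vector $f$ and a matrix $W'$ independent of $\zeta$. By Cauchy–Binet, the determinant is a sum of squared minors. Each minor is affine in $\zeta$, because $\zeta f^T$ has rank one. Averaging over $W'$ and the direction of $\zeta$ thus leaves a weight $a_0+a_1|\zeta|^2$ with $a_0,a_1\ge0$.

After reweighting, $|\zeta|^2$ is therefore a mixture of $\chi^2_{n-1}$ and $\chi^2_{n+1}$, and is stochastically at most $\chi^2_{n+1}$. Since $|W\delta|^2\ge\Lambda\|\delta\|_\Sigma^2$, we have $\gamma^2\Lambda/\sigma^2\le|\zeta|^2$. So the remaining inequality in (7) fails with probability at most $\nu$. ∎

**Proof of Theorem 5.2.** By Cauchy–Schwarz, $\gamma^2\ge\sigma^2+(T-\theta)^2$, so $\gamma>|T-\theta|$. At the true values $(T-\theta,\gamma,A)$, the bounds on $\rho$ give $P_-\ge U$ and $P_+\ge1-U$. If $\theta\notin\mathcal C$, then either $(\gamma,A)\notin\mathcal R$ or $\min(U,1-U)<(\alpha-\nu)/2$. Given $\mathcal M$, these events have probabilities at most $\nu$ and $\alpha-\nu$. ∎

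**Lemma A.1.** *Assume (A1) and (A2). For each $\varepsilon>0$ there is $K_0\ge1$ such that, for large $n$ and outside an event of probability $\varepsilon$, the following hold whenever $j\in\hat E$:*
$$
\frac{R^2}{n}\in[K_0^{-1},K_0],\qquad|h|\le K_0\sqrt n,\qquad\Delta_\pm\ge\frac1{K_0\sqrt n},\qquad\mathcal R\cup\{(\gamma,A)\}\subseteq[K_0^{-1},K_0]\times[-K_0n,K_0n].
$$
*If $m\to\infty$, then also $\sup_{\mathcal R}\{|\gamma'-\gamma|+|A'-A|/n\}\to0$ in probability.*

**Proof.** *The fit.* With probability tending to one, $\|X\|_{\rm op}$ and $|y|$ are at most $C\sqrt n$. Also, for a small constant $c_0$, all sets $F$ with $|F|\le c_0n$ satisfy
$$
s_{\min}(X_F)\ge c\sqrt n,\qquad\operatorname{dist}(y,\operatorname{span}X_F)\ge c\sqrt n .
$$
Indeed, for a single $F$ each bound fails with probability at most $e^{-cn}$. This follows from (F1), and from the fact that the squared distance stochastically dominates $\sigma^2\chi^2_{n-|F|}$. There are at most $(eL/c_0)^{c_0n}$ such sets.

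Comparing the objective at $\hat b$ and at $0$ gives $R\le|y|$ and $\|\hat b\|_1\le|y|^2/(2\lambda)\le C\sqrt n$. Split $\hat b$ into its $\lfloor c_0n\rfloor$ largest entries $b'$ and the remainder $b''$. Then
$$
|b''|\le\|\hat b\|_1/\lfloor c_0n\rfloor^{1/2}\le C,\qquad c\sqrt n\,|b'|\le|X\hat b|+|Xb''|\le C\sqrt n .
$$
Hence $\gamma\le C$. Since $|g|\le\lambda\sqrt p\le Cn$, also $|A|\le Cn$.

If $k\le c_0n$, the distance bound gives $R\ge c\sqrt n$. Otherwise $R\ge\lambda\sqrt k/\|X\|_{\rm op}\ge c\sqrt n$.

*The line.* Let $a_l$ be the $l$th summand in (A2). Then $|d_l|\le\sqrt L\,a_l$ for every outcome, so $|h|\le\lambda\|d\|_1\le C\sqrt n$.

If $\hat b_l\ne0$, replacing $y$ by $y+tX_l$ changes the solution to $\hat b+te_l$, as long as the sign is preserved. On any line parallel to $X_l$, the set $\{0<|\hat b_l|\le t\}$ therefore has length at most $2t|X_l|$. It follows that $P(0<|\hat b_l|\le t\mid X)\le t|X_l|/\sigma$, and so
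$$
P\big(j\in\hat E,\ \min\Delta_\pm<t\big)\le\sum_lP\big(0<|\hat b_l|\le t\sqrt L\,a_l\big)\le Ct\sqrt n .
$$

*The region.* Let $m\ge1$. The ratios of a $\chi^2_m$ variable to the two quantiles in (6), and their reciprocals, are tight uniformly in $m$. They tend to one as $m\to\infty$. This gives the claims for $\gamma'$. Then $\sup_{\mathcal R}|A'-A|=O_P(\|g\|_*/|w|)=O_P(n/\sqrt m)$.

Let $m=0$, and let $\mathrm{RSS}$ be the squared distance from $y$, equivalently from $r$, to the column space of $X$. Then
$$
X^TX-gg^T/R^2\succeq(\mathrm{RSS}/R^2)\,X^TX .
$$
By (F1) and $\mathrm{RSS}\sim\sigma^2\chi^2_{n-p}$, we get $\Lambda\ge cn$ with probability tending to one. This bounds region (7). ∎

**Proof of Theorem 5.3.** Work on the event of Lemma A.1, with constants allowed to depend on $K_0$. Substitute $u=v/\sqrt n$ and $z=x/\sqrt n$, and define
$$
\bar q(v)=\exp\left\{-\frac{2xv+v^2}{2\gamma'^2}-\kappa'v\right\},\qquad\kappa'=\frac{(R^2-A')h}{\sigma^2R^2\sqrt n}.
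$$
Here $|\kappa'|\le C$. We first show that for each fixed $K$,
$$
\int_{\mathbb R}\big|(q\,\omega^{\pm1})(v/\sqrt n)-\bar q(v)\big|\,dv\to0, \tag{10}
$$
uniformly over $|x|\le K$ and the parameter ranges of Lemma A.1.

The convergence is uniform on bounded sets of $v$, so it remains to control the tails. For $|v|\ge4K$, the first factor of (5) is at most $\{1+v^2/(2K_0^2n)\}^{-(n+1)/2}$. The second factor is at most $e^{C|v|}$, and maximizing its exponent shows that it is also at most $e^{Cn}$.

For any fixed $B$, these bounds give $q\omega\le C_Be^{-c_Bv^2+C|v|}$ on $4K\le|v|\le B\sqrt n$. The integral of $q\omega$ over $|v|>B\sqrt n$ is at most
$$
\sqrt n\,e^{Cn}\int_{|u|>B}\left(\frac{u^2}{2K_0^2}\right)^{-(n+1)/2}\omega(u)\,du,
$$
which tends to zero if $B$ is large. This proves (10).

(i) Take $K\ge1$, and suppose that $K/\sqrt n\le z<\gamma'$. For $u\ge0$, $q$ decreases in $z$. Applying (10) at $x=K$, with $K$ large, gives
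$$
\sqrt n\int_0^{\Delta_+}q\omega\,du\le\frac1{K/K_0^2-C}+o(1).
$$
For $-1/(K_0\sqrt n)\le u\le0$, the first factor of $q$ is at least one. The second factor and $1/\omega$ are bounded below there. So $\sqrt n\int_{-\Delta_-}^0q/\omega\ge c$, with $c$ independent of $K$.

For large $K$ and $n$, it follows that $P_+<(\alpha-\nu)/2$ throughout $\mathcal R$. The case $z\le-K/\sqrt n$ is symmetric, with $P_-$ in place of $P_+$. This proves (i).

(ii) With $\bar q$ evaluated at the true $(\gamma,A)$, let
$$
\Psi(x)=\int_0^{\sqrt n\Delta_+}\bar q\,dv\Big/\int_{-\sqrt n\Delta_-}^{\sqrt n\Delta_+}\bar q\,dv .
$$
This is the upper tail probability at $T$ of the truncated normal law in the statement, with $\theta$ replaced by $T-x/\sqrt n$. By (10) and the last claim of Lemma A.1, both $P_+-\Psi$ and $P_--(1-\Psi)$ tend to zero in probability, uniformly over $\mathcal R$ and $|x|\le K$.

The function $\Psi$ is strictly decreasing in $x$. It is jointly continuous in $x$ and its other parameters, which range over a compact set if we allow $\sqrt n\Delta_\pm=\infty$. For large $K$, it crosses both $(\alpha-\nu)/2$ and $1-(\alpha-\nu)/2$ inside $(-K,K)$. Together with (i), this shows that the rescaled endpoints of $\mathcal C$ differ from these two crossings by $o_P(1)$. Since $\varepsilon$ in Lemma A.1 is arbitrary, (ii) follows. ∎

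### A.3 Proofs for Section 6

**Proof of Theorem 6.1.** For a typical design and outcome, we construct a mixture of alternatives that moves $\beta_j$ by order $\ell_{n,m}$ but barely changes the conditional law of the data. The constants $c,C$ depend only on $L$.

*Step 1: typical designs and outcomes.* Put $B=X^TX/n$. There are positive constants for which the following hold with probability tending to one:

(a) the eigenvalues of $B$ lie in $[c_1,C_1]$;

(b) $|\hat E|\ge c_2n$;

(c) if $|v|=1$ and $Bv$ has at least $c_2n/2$ zero entries, then at least $c_3n$ entries of $v$ have modulus at least $c_3/\sqrt n$.

Property (a) follows from (F1).

For (b), fix $X$ satisfying (a) and an outcome $(E,s)$, possibly empty. Let $\Pi$ project onto the orthogonal complement of the columns of $X_E$. On $\mathcal M$, the vector $g_{-E}$ equals $X_{-E}^T\Pi y$ plus a constant. The covariance of $X_{-E}^T\Pi y$ is a Schur complement of $X^TX$, so it is at least $c_1nI$. Hence
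$$
P(\mathcal M\mid X)\le\varrho^{\,p-|E|},\qquad\varrho=P(|N(0,c_1)|\le L)<1 .
$$
There are at most $(2e/c_2)^{c_2n}$ outcomes with $|E|\le c_2n$. A union bound proves (b) for small $c_2$.

A similar argument gives the last assertion of the theorem. If $j\notin\hat E$, the residual $r'$ of the Lasso without column $j$ satisfies $|X_j^Tr'|\le\lambda$. Given $X$ and the projection of $y$ on the other columns, $X_j^Tr'$ is normal with variance at least $c_1n$. So $P(j\notin\hat E\mid X)\le\varrho$ under (a).

For (c), we use a net argument in the style of Rudelson and Vershynin (2008). Fix a unit vector $u$ with at most $c_2n/8$ nonzero entries, and condition on the columns in its support. The entries of $Bu$ off the support are independent $N(0,|Xu|^2/n^2)$. Suppose that $|Xu|^2\ge c_1n$. For a small constant $t$, the probability that at least $c_2n/8$ of these entries have modulus at most $t/\sqrt n$ is then at most
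$$
2^n(t/\sqrt{c_1})^{c_2n/8}\le e^{-n}.
$$
For small $c_3$, the unit vectors with at most $c_3n$ nonzero entries have a $c_3$-net of size at most $(3e/c_3^2)^{c_3n}\le e^{n/2}$. So with probability tending to one, no net point has that many small entries.

A vector $v$ violating (c) lies within $3c_3$ of some net point $u$. On at least $c_2n/4$ of the zero coordinates of $Bv$, we have $|(Bu)_l|>t/\sqrt n$. Thus $3c_3C_1\ge|B(u-v)|\ge t\sqrt{c_2}/2$, which is false for small $c_3$. This proves (c).

*Step 2: the alternatives.* Fix $X$ satisfying (a) and (c), and an outcome with $j\in E$ and $k\ge c_2n$. All laws below are conditional on $X$ and $\mathcal M$, and all bounds are uniform over these choices. After changing the signs of columns, we may assume that $s=\mathbf 1$.

Put $H=B_{EE}$. Apply (c) to the normalized vector $H^{-1}e_j$, padded with zeros. This gives a set $G\subseteq E$ with $|G|\ge cn$, on which the entries $(H^{-1})_{jl}$ have a common sign and modulus at least $c/\sqrt n$.

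The response is equivalent to the independent pair $(Z,\Pi y)$, where $Z=\sqrt n\,\hat b_E$. Under $\beta$, the law $P_0$ of $Z$ has density proportional to
$$
\exp(-Z^THZ/2+\vartheta^TZ)\quad\text{on }(0,\infty)^E,\qquad\vartheta=(X_E^TX\beta-\lambda\mathbf 1)/\sqrt n .
$$
Note that $|\vartheta|\le C\sqrt n$. For $S\subseteq G$ and $1\le M\le n$, define
$$
\beta^S=\beta-Mn^{-1/2}H^{-1}\mathbf 1_S,\qquad\text{so that}\qquad|\beta_j^S-\beta_j|\ge cM|S|/n. \tag{11}
$$
Replacing $\beta$ by $\beta^S$ leaves the law of $\Pi y$ unchanged and tilts $P_0$ by $\exp(-M\sum_{l\in S}Z_l)$.

Fix a small $\tau\in(0,1)$ and set
$$
M=\begin{cases}\tau^4n,&m=0,\\(n/m)^{1/3},&m\ge1,\end{cases}\qquad a=\tau\sqrt{M/n},\qquad N=an/M .
$$
Then $aN=\tau^2$, $a\ge\tau^3\ell_{n,m}$, and $N\ge1/\tau$ for large $n$.

Give $S$ prior weight proportional to $a^{|S|}\,\mathbb E_0\exp(-M\sum_{l\in S}Z_l)$, and draw the data under $\beta^S$. Call the resulting joint law $P_1$. With respect to counting measure times $P_0$, the pair $(S,Z)$ has density proportional to
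$$
\prod_{l\in S}ae^{-MZ_l}. \tag{12}
$$

*Step 3: the selection sample.* We decouple the coordinates of $Z$ by an auxiliary Gaussian vector, as in Bauerschmidt and Bodineau (2019). Let $J=(C_1+1)I-H$, and under both laws put
$$
\xi=\vartheta+JZ+J^{1/2}Z',
$$
with $Z'$ independent standard normal. Under $P_0$, given $\xi$, the $Z_l$ are independent. Their densities are proportional to $\exp\{-(C_1+1)z^2/2+\xi_lz\}$ on $z>0$.

Define $\psi_M(t)=\mathbb E_0[e^{-MZ_l}\mid\xi_l=t]$. We claim that
$$
|\psi_M'|\le\frac1M,\qquad\psi_M(t)\le\frac{C+|t|}M,\qquad\psi_M(t)\ge\frac{c_K}M\quad\text{for }|t|\le K. \tag{13}
$$
Let $\bar F$ be the survival function and $\mu$ the mean of $Z_l$ given $\xi_l=t$. The density is log-concave, so its hazard rate is increasing. Apply Chebyshev's association inequality to the hazard rate and $e^{-Mz}$, under the density $\bar F/\mu$. This gives
$$
\psi_M(t)\le\mu^{-1}\int_0^\infty e^{-Mz}\bar F(z)\,dz\le\frac1{M\mu}.
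$$
Since $\psi_M'=\operatorname{Cov}(Z_l,e^{-MZ_l}\mid\xi_l=t)$ lies in $[-\mu\psi_M,0]$, the first bound in (13) follows. The second follows from the first and $\psi_M(0)\le C/M$. The third holds because the density is bounded below on $(0,1)$ when $|t|\le K$.

Integration by parts gives $\mathbb E_0[Z^T(HZ-\vartheta)]=k$. Hence $\mathbb E_0|Z|^2\le Cn$ and $\mathbb E_0|\xi|\le C\sqrt n$. By (F2), applied to $(Z,Z')$, the event $\mathcal B=\{|\xi|\le C\sqrt n\}$ has $P_0$-probability $1-o(1)$ for a suitable $C$.

By (12), the likelihood ratio of $\xi$ is proportional to $e^{V(\xi)}$, where
$$
V(\xi)=\sum_{l\in G}\log\{1+a\psi_M(\xi_l)\}.
$$
By (13), $\operatorname{Lip}(V)\le a\sqrt n/M\le\tau$. So (F2) and Jensen's inequality bound the second moment of this likelihood ratio by $e^{C\tau^2}$.

Given $\xi$, the likelihood ratio of $Z$ is $\prod_{l\in G}(1+ae^{-MZ_l})/(1+a\psi_M(\xi_l))$. On $\mathcal B$, its second moment is at most
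$$
\prod_{l\in G}\{1+a^2\psi_{2M}(\xi_l)\}\le e^{Ca^2n/M}=e^{C\tau^2}.
$$
The two laws of $(Z,\xi)$ are therefore within $C\tau+o(1)$ in total variation.

Under $P_1$, given $\xi$, the events $\{l\in S\}$ are independent, with probabilities $a\psi_M(\xi_l)/(1+a\psi_M(\xi_l))$. On $\mathcal B$, at least half of the indices in $G$ have $|\xi_l|\le C$. So by (13), the conditional mean of $|S|$ is at least $cN$. Chebyshev's inequality and (11) now give
$$
P_1\big(|\beta_j^S-\beta_j|\ge ca\big)\ge1-C\tau-o(1). \tag{14}
$$

*Step 4: the held-out sample.* Let $m\ge1$, so that $a\le n^{-1/3}$ and $N\to\infty$. We use the second moment method, as in Ingster et al. (2010).

Under $P_1$, given $Z$, the events $\{l\in S\}$ are independent, with probabilities $\pi_l\le ae^{-MZ_l}$ for $l\in G$ and $\pi_l=0$ otherwise. Under $P_0$, given $\xi\in\mathcal B$, the sum $\sum_{l\in G}ae^{-MZ_l}$ has mean at most $CN$ and variance at most $C\tau^2$. Thus $\sum_l\pi_l\le CN$ with $P_0$-probability $1-o(1)$. Fix such a $Z$, and note that $|\pi|^2\le CaN=C\tau^2$.

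Put $v_S=H^{-2}\mathbf 1_S$. Call $S$ regular if
$$
|S|\le CN,\qquad|\pi^Tv_S|\le C\tau^2,\qquad\|v_S\|_\infty\le C .
$$
For a suitable $C$, the set $S$ is regular with conditional probability $1-o(1)$. The first two conditions follow from Chebyshev's inequality, since $\pi^Tv_S$ has mean $\pi^TH^{-2}\pi\le C\tau^2$ and variance at most $Ca\tau^2$. For the third, each entry of $v_S$ is a sum of independent bounded terms, with bounded mean and variance at most $Ca\le Cn^{-1/3}$. By Bennett's inequality, its modulus exceeds a large constant with probability at most $n^{-2}$.

Write $\delta_S=\beta^S-\beta$. For regular $S$, we have $|\delta_S|^2\le CM^2N/n=C\tau/\sqrt m$. For regular $S$ and $S'$, and small $\tau$, the product of the two held-out likelihood ratios has expectation under $\beta$ equal to
$$
\left(\mathbb E\,e^{(x^T\delta_S)(x^T\delta_{S'})}\right)^m=\left\{(1-\delta_S^T\delta_{S'})^2-|\delta_S|^2|\delta_{S'}|^2\right\}^{-m/2}\le\exp\big(m\,\delta_S^T\delta_{S'}+C\tau^2\big).
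$$
Here $m\,\delta_S^T\delta_{S'}=t\,v_S^T\mathbf 1_{S'}$, with $t=mM^2/n\le1$. Keep $S$ fixed and regular, and average over all $S'$:
$$
\mathbb E_{S'}e^{t\,v_S^T\mathbf 1_{S'}}\le\exp\Big\{\sum_l\pi_l\big(e^{t(v_S)_l}-1\big)\Big\}\le\exp\big(t\,\pi^Tv_S+Ca|v_S|^2\big)\le e^{C\tau^2}.
$$
The last step uses $a|v_S|^2\le CaN=C\tau^2$.

The likelihood ratio of the mixture over regular sets thus has second moment at most $(1+o(1))e^{C\tau^2}$. Combining this with Step 3, the laws of all the data under $\beta$ and under $P_1$ are within $C\tau+o(1)$ in total variation. For $m=0$, this already follows from Step 3.

*Step 5: conclusion.* By (3), applied to each $\beta^S$, we have $P_1(\beta_j^S\in\mathcal I)\ge1-\alpha$. By (14), $\mathcal I$ then contains a point at distance at least $ca$ from $\beta_j$, with $P_1$-probability at least $1-\alpha-C\tau-o(1)$. The total variation bound transfers this statement to the law under $\beta$.

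Under $\beta$, the interval also contains $\beta_j$ with probability at least $1-\alpha$. Therefore
$$
P_\beta\big(\operatorname{length}(\mathcal I)\ge c\tau^3\ell_{n,m}\mid X,\mathcal M\big)\ge1-2\alpha-C\tau-o(1).
$$
Choose $\tau$ with $C\tau<\varepsilon/2$, and average over the designs and outcomes of Step 1. ∎
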